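\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\tp}{\mathit{top}}
\newcommand{\sd}{\succeq^{sd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cea}{\mathrm{CEA}}

\title{Favoring Eagerness Ex Ante:\\ Efficient, Fair, and Weakly Strategyproof Mechanisms\\ and Their Exact Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the random assignment problem, Guo, Sikdar, Xia, Cao, and Wang showed that first-choice maximality can be combined with ex-post efficiency, strong equal treatment of equals (SETE), weak envy-freeness, and weak strategyproofness. Their mechanism satisfies the ex-post form of \emph{favoring-eagerness-for-remaining-items} (FERI). We obtain ex-ante efficiency in two ways. Our first mechanism is first-choice maximal and sd-Pareto-efficient, and keeps all of these fairness and incentive guarantees. Our second mechanism satisfies the stronger property of ex-ante FERI. It is weakly strategyproof, weakly envy-free, anonymous, and neutral, and it satisfies SETE up to any prescribed error $\eps>0$, although error zero is known to be impossible. Both mechanisms run in polynomial time. We also prove matching impossibility results. In particular, no sd-Pareto-efficient ex-post FERI mechanism satisfies even one of SETE, weak envy-freeness, and weak strategyproofness. For every market with at least 15 agents, this determines exactly which combinations of these properties a first-choice maximal mechanism can have.
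\end{abstract}

\section{Introduction}

In the \emph{assignment problem}, each of $n$ agents ranks $n$ indivisible items and must receive one of them. Lotteries make it possible to treat the agents fairly. A common yardstick in applications such as school choice is the number of agents who receive their favorite item, and \emph{first-choice maximality} (FCM) asks that this number be as large as possible \citep{DMS}. The two standard mechanisms, random priority and probabilistic serial (PS), both fail it.

\citet{GuoA} introduced \emph{favoring-eagerness-for-remaining-items} (FERI), which imposes FCM again and again on the agents and items that are left. Their main theorem states that the eager Boston mechanism (EBM) satisfies ex-post FERI (ep-FERI), strong equal treatment of equals (SETE), sd-weak-envy-freeness (sd-WEF), and sd-weak-strategyproofness (sd-WSP). However, EBM is efficient only ex post. It fails sd-Pareto-efficiency (sd-PE), so agents can sometimes gain by trading probability shares. Their second mechanism, uniform probabilistic respecting eagerness (UPRE), satisfies ex-ante FERI (ea-FERI) and hence sd-PE, but it fails sd-WSP. Indeed, they proved that ea-FERI, SETE, and sd-WSP are incompatible, and they left open which further guarantees can accompany FCM. We therefore ask: \emph{Can a first-choice maximal mechanism be efficient ex ante, fair, and weakly strategyproof, and how much of FERI can it keep?}

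\subsection{Our Contributions}

We first show that sd-PE cannot simply be added to the guarantees of EBM. A mechanism with ep-FERI and sd-PE violates \emph{each} of SETE, sd-WEF, and sd-WSP (Proposition~\ref{prop:ep}). We then answer the question positively with two mechanisms.

\paragraph{An FCM, sd-PE, fair, and strategyproof mechanism.}
\emph{Reserved probabilistic serial} (RPS) is a simple modification of PS. It satisfies FCM, sd-PE, SETE, sd-WEF, and lexicographic strategyproofness, which implies sd-WSP (Theorem~\ref{thm:rps}).

\paragraph{An ea-FERI, fair, and strategyproof mechanism.}
Our main technical result is that \emph{adjusted probabilistic respecting eagerness} (APRE) satisfies ea-FERI, sd-WEF, sd-WSP, anonymity, and neutrality exactly, and SETE up to an arbitrarily small error (Theorem~\ref{thm:apre}). This is an ex-ante counterpart of the theorem on EBM. It shows that the impossibility for ea-FERI disappears under any additive relaxation of SETE.

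\medskip
Both results are tight. With sd-PE, sd-WSP, and exact SETE, even the second round of FERI is unattainable once there are five agents (Proposition~\ref{prop:two}). With ea-FERI and equal treatment of equals, lexicographic strategyproofness is unattainable (Proposition~\ref{prop:ld}). Finally, for $n\ge15$ the five rows of Table~\ref{tab:main} are exactly the maximal combinations that an FCM mechanism can satisfy (Theorem~\ref{thm:class}).

\subsection{Related Work}

\begin{table}[t]
\centering
\begin{tabular}{|l|ccc|cc|c|}
\hline
& \multicolumn{3}{c|}{efficiency} & \multicolumn{2}{c|}{fairness} & incentives\\
& ep-FERI & ea-FERI & sd-PE & SETE & sd-WEF & sd-WSP\\\hline
EBM & Y & N & N & Y & Y & Y\\
UPRE & N & Y & Y & Y & Y & N\\
ABM, fixed priority & Y & Y & Y & N & N & N\\\hline
RPS (Theorem~\ref{thm:rps}) & N & N & Y & Y & Y & Y\\
APRE (Theorem~\ref{thm:apre}) & N & Y & Y & N$^*$ & Y & Y\\\hline
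\end{tabular}
\caption{The maximal combinations of properties for $n\ge15$.}\label{tab:main}
\begin{flushleft}\footnotesize
Note: All five mechanisms satisfy FCM and ex-post Pareto-efficiency. None is sd-envy-free or sd-strategyproof. The Y entries in the first three rows are due to \citet{GuoA}. ABM is the adaptive Boston mechanism. $^*$SETE holds up to any prescribed $\eps>0$.
\end{flushleft}
\end{table}

Table~\ref{tab:main} compares our mechanisms with those of \citet{GuoA}, the closest earlier work. Their follow-up \citep{GuoB} treats agents who receive several items and gives a mechanism with FCM and sd-PE, which satisfies neither sd-WEF nor sd-WSP. The probabilistic rank rule \citep{CHJ} also has FCM and sd-PE and fails the same two properties. \citet{MS} study the incentives of adaptive Boston mechanisms. We know of no earlier mechanism with FCM, sd-PE, and sd-WSP.

RPS rests on the properties of PS established by \citet{BM} and \citet{SV}. APRE takes its rounds from the probabilistic respecting eagerness family of \citet{GuoA}, who note the resemblance of UPRE to Harless's immediate division$^+$ rule. It divides an item by averaging two classical bankruptcy rules, constrained equal awards and constrained equal losses \citep[see][]{AM}. Its new ingredient is an adjustment of the shares handed out in earlier rounds.

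The obstacle that this adjustment removes is known: eating procedures become manipulable when a supply is smaller than a demand. \citet{Kojima} and \citet{SS} derive impossibility results with envy-freeness in such settings. Proposition~\ref{prop:two} builds on a two-agent example of this kind from \citet{SV}.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $n$ items, each in unit supply.

\paragraph{Preferences.}
A profile $R=(\succ_j)_{j\in N}$ consists of strict linear orders on $M$. We write $\tp(j,S)$ for agent $j$'s best item in $S\subseteq M$, and $U(j,o)$ for the set of items that she ranks at least as high as $o$. The \emph{common prefix} of two orders is their longest common initial segment. We list orders from best to worst, and unlisted items follow in an arbitrary fixed order.

\paragraph{Allocations, Assignments, and Mechanisms.}
A deterministic assignment is a bijection $A\colon N\to M$. A random assignment is a doubly stochastic matrix $P=[p_{j,o}]$, or equivalently a convex combination of deterministic assignments. Its row $P_j$ is the allocation of agent $j$, and $P_j(S)=\sum_{o\in S}p_{j,o}$. We write $P_j\sd_jQ_j$ if $P_j(U(j,o))\ge Q_j(U(j,o))$ for all $o$. A mechanism $f$ maps profiles to random assignments. It has a property of assignments if all its outputs do.

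\subsection{Economic Efficiency}

An assignment $P$ satisfies \textbf{FCM} if every item that somebody ranks first is held only by agents who rank it first. This says that every deterministic assignment in a decomposition of $P$ maximizes the number of first choices. It satisfies \textbf{ep-PE} if it is a convex combination of Pareto-efficient deterministic assignments. It satisfies \textbf{sd-PE} if no $Q\ne P$ has $Q_j\sd_jP_j$ for all $j$. Sd-PE implies ep-PE.

\begin{definition}[\citealp{GuoA}]
For a deterministic assignment $A$, let $M_{A,1}=M$ and
\[
T_{A,r}=\{\tp(j,M_{A,r}):A(j)\in M_{A,r}\},\qquad M_{A,r+1}=M_{A,r}\setminus T_{A,r}.
\]
Then $A$ satisfies \textbf{FERI} if $o=\tp(A^{-1}(o),M_{A,r})$ for every round $r$ and every $o\in T_{A,r}$. A convex combination of FERI assignments satisfies \textbf{ep-FERI}.
\end{definition}

The condition for $r=1$ is FCM. If the condition is imposed only for $r\le2$, we obtain weaker properties, which we call \textbf{2-FERI} and \textbf{ep-2-FERI}.

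\begin{definition}[\citealp{GuoA}]\label{def:ea}
For a random assignment $P$ and $r=1,2,\dots$, let
\[
M_{P,r}=\Big\{o:\sum_{k\in\bigcup_{t<r}E_{P,t}(o)}p_{k,o}<1\Big\},\qquad
E_{P,r}(o)=\{j\in N:o=\tp(j,M_{P,r})\},
\]
where $E_{P,r}(o)=\emptyset$ if $o\notin M_{P,r}$. Then $P$ satisfies \textbf{ea-FERI} if $P_j(U(j,o))=1$ whenever $o\in M_{P,r}$ and $j\in E_{P,t}(o)$ for some $t<r$.
\end{definition}

In words, an item survives a round only if everyone eager for it is satisfied. Ea-FERI implies ep-2-FERI, and hence FCM (Lemma~\ref{lem:rel} in Appendix~\ref{app:rel}).

\subsection{Fairness and Strategyproofness}

An assignment $P$ satisfies \textbf{$\eps$-SETE} if $|p_{j,o}-p_{k,o}|\le\eps$ whenever $o$ lies in the common prefix of $\succ_j$ and $\succ_k$. \textbf{SETE} is the case $\eps=0$. \emph{Equal treatment of equals} only asks that $P_j=P_k$ when ${\succ_j}={\succ_k}$. The assignment is sd-envy-free (\textbf{sd-EF}) if $P_j\sd_jP_k$ for all $j,k$. It satisfies \textbf{sd-WEF} if $P_k\sd_jP_j$ implies $P_k=P_j$. A mechanism is \emph{anonymous} if it commutes with renaming the agents, and \emph{neutral} if it commutes with renaming the items. Anonymity implies equal treatment of equals.

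Let $P=f(R)$, and let $Q$ be the output when a single agent $j$ changes her report. The following conditions range over all such situations. The mechanism is sd-strategyproof (\textbf{sd-SP}) if $P_j\sd_jQ_j$. It is lexicographically strategyproof (\textbf{ld-SP}) if either $P_j=Q_j$ or $p_{j,o}>q_{j,o}$ for the $\succ_j$-best item $o$ on which they differ. It satisfies \textbf{sd-WSP} if $Q_j\sd_jP_j$ implies $Q_j=P_j$. Each of these three properties implies the next.

We use the following published results. In PS, all agents eat their best unexhausted item at unit speed during the time interval $[0,1]$.

\begin{fact}[\citealp{BM,SV}]\label{fact:ps}
PS satisfies sd-PE, sd-EF, and ld-SP, and it runs in polynomial time.
\end{fact}

\begin{fact}[\citealp{GuoA}]\label{fact:guo}
Ea-FERI implies sd-PE, and ep-FERI implies ep-PE. EBM satisfies ep-FERI, SETE, sd-WEF, and sd-WSP. UPRE satisfies ea-FERI, SETE, and sd-WEF. ABM with a fixed priority order satisfies ep-FERI and ea-FERI.
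\end{fact}

Every impossibility below involves FCM, so it suffices to prove it for the smallest stated $n$. For larger $n$, add agents who each rank a different new item first, and let the original agents rank the new items last. FCM gives each new agent her own item, and the argument is unchanged.

\section{The Cost of Combining Ep-FERI with Sd-PE}\label{sec:ep}

\citet[Proposition~8]{GuoA} showed that ep-FERI, ea-FERI, and SETE are incompatible. The next result weakens ea-FERI to sd-PE, and it allows SETE to be replaced by either of the other two guarantees of EBM.

\begin{prop}\label{prop:ep}
Let $n\ge15$. A mechanism that satisfies ep-FERI and sd-PE violates sd-WEF, violates sd-WSP, and violates $\eps$-SETE for every $0\le\eps<1/14$.
\end{prop}

\begin{proof}
Consider the following profile with 15 agents and 15 items, and let $P$ be the output.
\[
\begin{array}{ll}
\text{agent }0: & z\\
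\text{agents }X_1,X_2: & a,\ z,\ b_1,\ b_2\\
\text{agents }Y_1,Y_2: & a,\ z,\ b_3,\ b_4\\
\text{agent }Z_i\ (1\le i\le5): & a,\ c_1,\ c_2,\ b_2,\ w_i,\ u,\ v\\
\text{agent }W_i\ (1\le i\le5): & a,\ c_1,\ c_2,\ b_4,\ w_i,\ v,\ u
\end{array}
\]
Take a FERI assignment in which an $X$-agent receives $a$.
\begin{itemize}\itemsep0pt
\item In round 1, the only other item assigned is $z$, which goes to agent $0$.
\item In round 2, the other $X$-agent receives $b_1$, a $Y$-agent receives $b_3$, and a $Z$- or $W$-agent receives $c_1$.
\item In round 3, the other $Y$-agent receives $b_4$, and a $Z$- or $W$-agent receives $c_2$.
\item In round 4, item $b_2$ remains and $b_4$ does not. All remaining $Z$-agents are eager for $b_2$. Each remaining $W_i$ is the only remaining agent eager for $w_i$, so she receives it.
\end{itemize}
Only $Z$-agents are left, so one of them receives $v$. Symmetrically, if a $Y$-agent receives $a$, then a $W$-agent receives $u$.

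A $Z$-agent with a share of $v$ and a $W$-agent with a share of $u$ would both gain from an exchange. By ep-FERI and sd-PE, therefore, $P$ cannot give shares of $a$ to both an $X$-agent and a $Y$-agent. By symmetry, assume that neither $X$-agent has a share of $a$. By FCM, neither has a share of $z$.

One of the 14 agents who rank $a$ first has at least $1/14$ of it, so $\eps$-SETE fails. Agent $0$ receives $z$ with certainty, which strictly dominates the allocation of $X_1$ in her order, so sd-WEF fails. Finally, some $X$-agent has less than one unit of $b_1$. If she ranks $b_1$ first, FCM gives it to her with certainty. This strictly dominates her truthful allocation, so sd-WSP fails.
\end{proof}

\section{First-Choice Maximality with Ex-ante Efficiency}\label{sec:rps}

Keeping only the first round of FERI resolves the conflict. Let $T=\{\tp(j,M):j\in N\}$, and let $n_a$ be the number of agents who rank $a$ first.

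\begin{definition}[RPS]
Obtain $\succ_j^*$ from $\succ_j$ by moving the items of $T\setminus\{\tp(j,M)\}$ to the bottom, keeping the order within both parts. \emph{Reserved probabilistic serial} outputs $\mathrm{PS}(R^*)$, where $R^*=(\succ^*_j)_{j\in N}$.
\end{definition}

\begin{theorem}\label{thm:rps}
RPS satisfies FCM, sd-PE, SETE, sd-WEF, and ld-SP, and it runs in polynomial time.
\end{theorem}

\begin{proof}
Let $P=\mathrm{PS}(R^*)$. The running time follows from Fact~\ref{fact:ps}.

\smallskip\noindent\textbf{(FCM)}
As long as some item of $M\setminus T$ is unexhausted, nobody eats a demoted item. During this period the agents who rank $a$ first eat $a$ until time $1/n_a$, and afterwards they eat from $M\setminus T$. If $T=M$, this describes the whole run. Otherwise, the amount eaten from $M\setminus T$ by any time $t<1$ in this period is less than $\sum_{a\in T}(n_a-1)=|M\setminus T|$, so the period lasts until time $1$. Thus $P$ satisfies FCM, and $p_{j,a}=1/n_a$ for $a=\tp(j,M)$.

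Below we use that $\succ_j$ and $\succ_j^*$ compare two allocations in the same way, both lexicographically and by stochastic dominance, if both allocations vanish on $j$'s demoted items.

\smallskip\noindent\textbf{(sd-PE)}
Suppose that $Q_j\sd_jP_j$ for all $j$. Every agent who ranks $a$ first has at least $1/n_a$ of it in $Q$, so $Q$ satisfies FCM. Hence $Q$ also weakly dominates $P$ at $R^*$, and $Q=P$ by Fact~\ref{fact:ps}.

\smallskip\noindent\textbf{(SETE and sd-WEF)}
If $j$ and $k$ have the same first choice, then they have the same demoted items, and sd-EF of PS gives $P_j\sd_jP_k$ and $P_k\sd_kP_j$. This implies both conditions for the pair. If their first choices differ, then their common prefix is empty. Moreover, $j$ has a share of her first choice and $k$ has none of it, so $P_k\sd_jP_j$ fails.

\smallskip\noindent\textbf{(ld-SP)}
Let $a=\tp(j,M)$. If $n_a=1$, agent $j$ receives $a$ with certainty. If $n_a\ge2$ and she reports another first choice, her share of $a$ drops from $1/n_a$ to zero. If she keeps $a$ first, then $T$ and the other agents' modified orders do not change, and ld-SP of PS applies.
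\end{proof}

\section{Ex-ante Favoring Eagerness with Weak Strategyproofness}\label{sec:apre}

An ea-FERI assignment can be built in rounds. In each round, every unsatisfied agent applies for her best remaining item, and each item is given to its applicants until it is exhausted or they are satisfied. The difficulty arises when an agent is the only applicant for a leftover that is too small to satisfy her. She may be able to apply for a contested item first and collect the same leftover later.

We make the leftover slightly larger when she applies for it at once. The extra amount comes from revising shares given out earlier. We revise only shares that are already positive, which preserves ea-FERI. The revisions shrink so quickly from round to round that a loss from waiting cannot be recovered.

\paragraph{Adjusting earlier shares.}
A \emph{partial assignment} $P$ is a nonnegative matrix whose row and column sums are at most one. Agent $j$ has \emph{demand} $d_j=1-P_j(M)$ and is \emph{active} if $d_j>0$. Item $o$ has \emph{supply} $s_o=1-\sum_jp_{j,o}$ and \emph{remains} if $s_o>0$. The \emph{support graph} has vertex set $N\cup M$ and an edge $jo$ whenever $p_{j,o}>0$. Define the \emph{level} of a vertex by
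\[
y_j=1-d_j\quad(j\in N),\qquad y_o=s_o\quad(o\in M).
\]
A vertex is \emph{fractional} if its level lies strictly between $0$ and $1$.

For a fractional item $b$, let $C(b)$ be the set of fractional vertices in its connected component, including $b$. To a path that starts at $b$, associate the matrix with entries $-1,+1,-1,\dots$ on its successive edges and zero elsewhere. For $v\in C(b)$, let $F^{b,v}$ be the average of these matrices over all shortest paths from $b$ to $v$. In particular, $F^{b,b}=0$. The signs cancel at interior vertices, and the last sign is $-1$ exactly when $v$ is an agent. Hence, for $v\ne b$,
\begin{equation}\label{eq:flow}
\text{adding $F^{b,v}$ raises $y_b$ by $1$, lowers $y_v$ by $1$, and changes no other level.}
\end{equation}
Put $F^b=\frac1{|C(b)|}\sum_{v\in C(b)}F^{b,v}$. For an item $b$ that is not fractional, put $F^b=0$.

\paragraph{Dividing an item.}
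Suppose that an item has supply $s$ and that its applicants have demands $d_k$ with sum $\delta$. For $0\le t\le\delta$, let $\cea_k(t)=\min\{d_k,\lambda\}$, where $\lambda$ is chosen so that these numbers sum to $t$. Applicant $k$ receives
\begin{equation}\label{eq:div}
x_k=\begin{cases}
d_k&\text{if }\delta\le s,\\[2pt]
\frac12\big(\cea_k(s)+d_k-\cea_k(\delta-s)\big)&\text{if }\delta>s.
\end{cases}
\end{equation}
In the second case the $x_k$ sum to $s$. Since $\min\{d_k,t/n\}\le\cea_k(t)\le d_k$, we then also have
\begin{equation}\label{eq:bounds}
x_k\ge\tfrac12\min\{d_k,s/n\},\qquad d_k-x_k\ge\tfrac12\min\{d_k,(\delta-s)/n\}.
\end{equation}
So every applicant receives part of the item and bears part of the shortage.

\subsection{APRE Satisfies ea-FERI, sd-WEF, $\eps$-SETE, and sd-WSP}

Algorithm~\ref{alg:apre} combines the two operations. One pass through its loop is a \emph{round}.

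\begin{algorithm}[htb]
\begin{algorithmic}[1]
\State \textbf{Input:} a profile $R$ and a tolerance $\eps\in(0,1]$.
\State $P\gets0^{n\times n}$ and $D\gets\lceil1/\eps\rceil$.
\While{some agent is active}
\State Each active agent $j$ applies for her best remaining item $a_j$.
\State Compute the matrices $F^b$ from $P$, and set $\eta\gets1/(16n^2D)$.
\State \textbf{Adjust:} $P\gets P+\eta\sum_{j\text{ active}}F^{a_j}$.
\State \textbf{Divide:} with the adjusted demands and supplies, add $x_j$ from \eqref{eq:div} to each $p_{j,a_j}$.
\State Replace $D$ by the least positive multiple $D'$ of $16n^2D$ for which $D'P$ is integral.
\EndWhile
\State \Return $P$
\end{algorithmic}
\caption{Adjusted probabilistic respecting eagerness (APRE)}\label{alg:apre}
\end{algorithm}

\begin{example}\label{ex:eight}
\citet[Proposition~7]{GuoA} prove their impossibility for ea-FERI with a profile of the form
\[
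1: a,b;\qquad 2: a,h;\qquad 3\text{--}7: c,d,e,f,g,b,h,a;\qquad 8: c,d,b,e.
\]
After two rounds of APRE, agent 1 has half of $a$ and of $b$, and agent 2 has half of $a$ and of $h$. Agents 3--8 each have $1/6$ of $c$ and of $d$. Without adjustments, agent 8 could take $1/6$ of $e$ in round 3 and still collect the other half of $b$ in round 4.

Here $C(b)=\{b,h\}$, and these items are joined by the path $b,1,a,2,h$. If agent 8 applies for $b$ in round 3, then agent 1 exchanges $\eta/2$ of $b$ for $a$, and agent 2 exchanges $\eta/2$ of $a$ for $h$. Agent 8 receives $1/2+\eta/2$ of $b$. If she waits, she forfeits this bonus, and later adjustments are too small to replace it. \hfill$\square$
\end{example}

\begin{theorem}\label{thm:apre}
For every $n$ and every $\eps\in(0,1]$, APRE satisfies ea-FERI (hence FCM and sd-PE), sd-WEF, $\eps$-SETE, and sd-WSP. It is anonymous and neutral, and it runs in time polynomial in $n$ and $\log(1/\eps)$.
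\end{theorem}

\begin{proof}[Proof sketch]
Adjustments do not change the support, the active agents, or the remaining items, and this gives ea-FERI. Two agents have identical rows until they first apply for different items, and the fairness properties follow by examining that round.

For sd-WSP, consider the first round in which agent $j$ passes over her best remaining item $b$. We show that her final probability of $U(j,b)$ strictly falls. The division rule ensures this unless she is the only applicant for $b$ and $y_j+y_b<1$. In that case we use the fact that the levels in $C(b)$ sum to an integer. So $C(b)$ contains a vertex other than $j$ and $b$, and at least a third of the bonus for applying is paid by such vertices. This exceeds the effect of all later adjustments.

The full proof is in Appendix~\ref{app:proof}, and the running time is analyzed in Appendix~\ref{app:time}.
\end{proof}

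\section{Impossibility Results and the Classification}\label{sec:imp}

We first show that Theorem~\ref{thm:rps} cannot be extended by a single round of FERI. By Lemma~\ref{lem:rel} and Fact~\ref{fact:guo}, this strengthens Proposition~7 of \citet{GuoA}, which assumes ea-FERI and uses eight agents. The bound of five agents is optimal (Appendix~\ref{app:four}).

\begin{prop}\label{prop:two}
For $n\ge5$, no mechanism satisfies ep-2-FERI, sd-PE, SETE, and sd-WSP.
\end{prop}

\begin{proof}
Let $M=\{a,b,x,y,z\}$, and let everybody rank $a$ first. Agents $3,4,5$ rank $x,y,z$ second, respectively. Agents 1 and 2 rank $b$ second. Only their orders of $x,y,z$ will vary, and we name a profile by these two orders.

By SETE, everybody has $1/5$ of $a$. In a 2-FERI assignment, each of agents $3,4,5$ receives $a$ or her second choice, so she has $4/5$ of the latter. Hence agents 1 and 2 share $b$, and they share it equally by SETE. Each of them needs a further $3/10$, and $1/5$ of each of $x,y,z$ is left for them. In units of $1/10$, agent 1 has amounts $(\alpha,\beta,\gamma)\in[0,2]^3$ of $(x,y,z)$ with $\alpha+\beta+\gamma=3$, and agent 2 has $(2-\alpha,2-\beta,2-\gamma)$.

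At $(yxz,yzx)$, SETE gives $\beta=1$. If $\gamma>0$, then $\alpha<2$, and both agents gain when agent 1 trades some $z$ for $x$. So agent 1 has $(2,1,0)$.

At $(xyz,yzx)$, agent 1 can obtain $(2,1,0)$ by reporting $yxz$. This vector dominates every other feasible vector in her order, so sd-WSP forces it. Thus agent 2 has $(0,1,2)$ at this profile.

Now consider $(xyz,yxz)$. One of the two agents has at most one unit of $z$. The preceding arguments hold under any renaming of agents $1,2$ and of $x,y,z$, so we may assume that it is agent 1. Then $\alpha+\beta\ge2$. If $\alpha<2$, then $\beta>0$, and both agents gain when agent 1 trades some $y$ for $x$. So $\alpha=2$, and agent 2 has $(0,2-\beta,1+\beta)$ with $0\le\beta\le1$.

If $\beta<1$, agent 2 obtains a strictly dominating allocation at $(xyz,yzx)$ by reporting $yxz$. If $\beta=1$, she obtains one at $(xyz,yxz)$ by reporting $xyz$, because SETE then gives her $(1,1,1)$ in place of $(0,1,2)$. Both cases contradict sd-WSP.
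\end{proof}

So $\eps$ cannot be zero in Theorem~\ref{thm:apre}. Nor can its incentive guarantee be raised to that of RPS.

\begin{prop}\label{prop:ld}
For $n\ge8$, no mechanism satisfies ea-FERI, equal treatment of equals, and ld-SP.
\end{prop}

\begin{proof}
Under ld-SP, two reports of an agent give her the same shares of the items in their common prefix. Otherwise both orders would lexicographically prefer the same one of the two allocations. We call this \emph{invariance}.

Take agents 1--7 from Example~\ref{ex:eight}. Let agent 8 report one of three orders: the order $\succ^0$ of agents 3--7, the order ${\succ^1}=c,d,e,b$, or the order ${\succ^2}=c,d,b,e$. In each case FCM gives $a$ to agents 1 and 2, and $c$ to agents 3--8. Agent 1 would have $1/2$ of $a$ if she copied agent 2, so $p_{1,a}=p_{2,a}=1/2$ by invariance.

Since $E_{P,2}(b)=\{1\}$ and $E_{P,2}(h)=\{2\}$, ea-FERI gives $p_{1,b}=p_{2,h}=1/2$. Agents 3--7 cannot all be satisfied by $c,d,e$. Hence $d$ is held entirely by $E_{P,2}(d)=\{3,\dots,8\}$, we have $M_{P,3}=\{b,e,f,g,h\}$, and $e$ is held entirely by $E_{P,3}(e)$.

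Under $\succ^0$, equal treatment gives agent 8 a share $1/6$ of each of $c,d,e$. By invariance, the same holds under $\succ^1$. Under $\succ^1$ we also have $E_{P,4}(b)=\{1,8\}$, so either agents 1 and 8 hold all of $b$, or agent 8 is satisfied by $c,d,e,b$. In both cases $p_{8,b}=1/2$.

Under $\succ^2$, agent 8 has $1/6$ of $c$ and of $d$, and at most $1/2$ of $b$. She has none of $e$, because $E_{P,3}(e)=\{3,\dots,7\}$. If $\succ^2$ is her true order, she therefore gains lexicographically by reporting $\succ^1$.
\end{proof}

The next observation is elementary, and we include it for completeness. It is close to Propositions~4 and~6 of \citet{GuoA}.

\begin{prop}\label{prop:strong}
For $n\ge3$, an FCM mechanism satisfies neither sd-EF nor sd-SP.
\end{prop}

\begin{proof}
Let agents 1 and 2 have the order $a,b,c$. If agent 3 ranks $b$ first, she receives it with certainty. One of the others then has at most $1/2$ of $\{a,b\}$, so sd-EF fails. If agent 3 also has the order $a,b,c$, each agent can secure $b$ by ranking it first. Sd-SP would then require $P_j(\{a,b\})=1$ for three agents, which is impossible.
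\end{proof}

\begin{theorem}\label{thm:class}
Let $n\ge15$, and let $\mathcal X$ be a set of properties chosen from ep-PE, sd-PE, ep-FERI, ea-FERI, SETE, sd-WEF, sd-EF, sd-WSP, and sd-SP. Some FCM mechanism satisfies $\mathcal X$ if and only if one of the five mechanisms in Table~\ref{tab:main} does.
\end{theorem}

\begin{proof}
The positive entries of the table follow from Fact~\ref{fact:guo} and Theorems~\ref{thm:rps} and~\ref{thm:apre}. Conversely, let an FCM mechanism satisfy $\mathcal X$. By Proposition~\ref{prop:strong}, $\mathcal X$ contains neither sd-EF nor sd-SP. If it contains neither sd-PE nor ea-FERI, then EBM satisfies it. Otherwise the mechanism satisfies sd-PE, and there are three cases.
\begin{itemize}\itemsep0pt
\item If $\mathcal X$ contains ep-FERI, then by Proposition~\ref{prop:ep} it contains none of SETE, sd-WEF, and sd-WSP. ABM with a fixed priority satisfies it.
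\item If $\mathcal X$ contains ea-FERI but not ep-FERI, then by Proposition~\ref{prop:two} and Lemma~\ref{lem:rel} it omits SETE or sd-WSP. APRE or UPRE, respectively, satisfies it.
\item If $\mathcal X$ contains neither form of FERI, then RPS satisfies it.
\end{itemize}
So every attainable set is covered by the positive entries of one row. No row covers another, so the negative entries follow as well.
\end{proof}

\section{Conclusion and Future Work}

First-choice maximality, ex-ante efficiency, weak envy-freeness, and weak strategyproofness are compatible. With exact SETE, precisely one round of FERI can be kept. With any positive tolerance in SETE, ex-ante FERI can be kept in full. Ex-post FERI cannot be combined with sd-PE and sd-WSP even if fairness is dropped.

Several questions remain. The loss that deters a misreport under APRE can be exponentially small, and it would be useful to know how large it can be made. We have not tried to minimize the number of agents in Proposition~\ref{prop:ep}, so the classification is incomplete for $n<15$. It also does not cover the favoring-higher-ranks properties of the classical Boston mechanism.

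\appendix

\section{Additional Results}

\subsection{Relationship between Efficiency Properties}\label{app:rel}

\begin{lemma}\label{lem:rel}
Ea-FERI implies ep-2-FERI.
\end{lemma}

\begin{proof}
Let $P$ satisfy ea-FERI, and let $T$ be the set of first choices. If some $o\in T$ belonged to $M_{P,2}$, an agent in $E_{P,1}(o)$ would hold all of $o$, contrary to the definition of $M_{P,2}$. Hence $P$ satisfies FCM, and $M_{P,2}=M\setminus T$.

Let $A$ have positive weight in a decomposition of $P$. Then $A$ satisfies FCM. Let $o\in T_{A,2}$, so that $o=\tp(j,M\setminus T)$ for an agent $j$ with $A(j)\notin T$. If $o\notin M_{P,3}$, then every holder of $o$ in $P$ belongs to $E_{P,2}(o)$. If $o\in M_{P,3}$, then $P_j(U(j,o))=1$, which forces $A(j)=o$. In both cases $o=\tp(A^{-1}(o),M\setminus T)$.
\end{proof}

\subsection{Markets with at Most Four Agents}\label{app:four}

UPRE is Algorithm~\ref{alg:apre} without adjustments and with $x_k=\cea_k(s)$ in the second case of \eqref{eq:div}. Together with Fact~\ref{fact:guo} and Lemma~\ref{lem:rel}, the next result shows that Proposition~\ref{prop:two} needs five agents.

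\begin{prop}
For $n\le4$, UPRE satisfies sd-WSP.
\end{prop}

\begin{proof}
Suppose that a misreport gives $j$ a weakly dominating allocation. If it changes none of her applications, it changes nothing. Otherwise let $r$ be the first round in which she passes over her best remaining item $b$, and let $S$ be the set of other applicants for $b$. She obtains a share of an item worse than $b$. By dominance, her truthful share $x$ of $b$ therefore satisfies $0<x<d_j$, and $b$ is exhausted in round $r$ of the truthful run.

Her shares of better items are the same in both runs. The misreport gives her at most $\max\{0,s_b-\sum_{k\in S}d_k\}\le x$ of $b$. So dominance requires that she again receive $x$, and that $x=s_b-\sum_{k\in S}d_k$. If $r\ge3$, at most two items remain, and her allocation is unchanged.

If $r\le2$, then $s_b=1$, and $S\ne\emptyset$ because $x<1$. For $r=1$ this gives $x\le0$, a contradiction. For $r=2$, an active agent with first choice $a$ has demand $1-1/n_a\ge1/2$. Hence $S=\{k\}$ for some $k$, and $1-d_k=x=1/2<d_j$. Then exactly two agents have $k$'s first choice and at least three have $j$'s, which requires $n\ge5$.
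\end{proof}

\subsection{Running Time Analysis for APRE}\label{app:time}

There are at most $n$ rounds (Appendix~\ref{app:proof}). Breadth-first search gives the distance between any two vertices $u,v$ and the number $\sigma(u,v)$ of shortest paths between them. A directed edge $uw$ that lies on a shortest path from $b$ to $v$ lies on exactly $\sigma(b,u)\sigma(w,v)$ of them. So the matrices $F^b$ can be computed with polynomially many arithmetic operations. The same holds for \eqref{eq:div}, after sorting the demands.

It remains to bound the denominators. A shortest path from $b$ is determined by its vertex set, so $\sigma(b,v)\le2^{2n}$. After the adjustment, all entries have the common denominator $16n^2D\cdot(2n)!\cdot\prod_{b,v}\sigma(b,v)$, where the product has at most $2n^2$ factors. The division needs at most a further factor $2\cdot n!$. The new value of $D$ divides the resulting number. Hence $\log D$ grows by $O(n^3)$ per round, and all numbers have $O(n^4+\log(1/\eps))$ bits.

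\section{Proof of Theorem~\ref{thm:apre}}\label{app:proof}

At the start of a round, every entry of $P$ and every level is a multiple of $1/D=16n^2\eta$.

\begin{lemma}\label{lem:adj}
Fix a round with parameter $\eta$, and put $\theta=\eta/15$.
\begin{enumerate}\itemsep0pt
\item[(i)] For every $j\in N$, $U\subseteq M$, and $V\subseteq N\cup M$, the adjustment changes each of $P_j(U)$ and $\sum_{v\in V}y_v$ by at most $n\eta$.
\item[(ii)] The adjustment yields a partial assignment with the same support, active agents, and remaining items. Its positive demands and supplies are at least $8n^2\eta$.
\item[(iii)] Every applicant $k$ receives $x_k\ge4n\eta$. If the adjusted total demand for her item exceeds its supply by at least $8n^2\eta$, then also $d_k-x_k\ge4n\eta$.
\item[(iv)] The adjustments of all later rounds together change each quantity in (i) by at most $\theta$.
\end{enumerate}
\end{lemma}

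\begin{proof}
A path has at most two edges at $j$, and if it has two, they have opposite signs. So a path matrix changes $P_j(U)$ by at most $1$. By \eqref{eq:flow}, the same bound holds for $\sum_{v\in V}y_v$. The adjustment is $\eta$ times a sum of at most $n$ averages of path matrices, which proves (i).

Only positive entries and fractional levels change. The former are at least $1/D$, and the latter lie in $[1/D,1-1/D]$. Since $n\eta\le1/(2D)=8n^2\eta$, we obtain (ii). Part (iii) follows from (ii), \eqref{eq:div}, and \eqref{eq:bounds}. Finally, $\eta$ shrinks by a factor of at least $16n^2$ per round. So the later changes sum to at most $n\eta/(16n^2-1)\le\theta$, which is (iv).
\end{proof}

Total demand always equals total supply, so an active agent always has an item to apply for. After a round, each applicant is satisfied or her item is exhausted, and by Lemma~\ref{lem:adj}(ii) neither event is ever reversed. Hence an agent applies for each item at most once, in decreasing order of her report. The algorithm therefore stops within $n$ rounds with a doubly stochastic matrix. In this matrix, $p_{j,o}>0$ exactly when $j$ applied for $o$. No step refers to names, so APRE is anonymous and neutral. From now on, $P$ denotes the output.

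\paragraph{Part 1: APRE satisfies ea-FERI.}
Let $M_r$ be the set of items that remain at the start of round $r$, with $M_r=\emptyset$ after termination. We prove by induction that $M_{P,r}=M_r$. Both sets equal $M$ for $r=1$. Assume the equality for all $t<r$. Then an agent who is active in a round $t<r$ applies for $o$ in that round exactly when she belongs to $E_{P,t}(o)$.

If $o\notin M_r$, all its holders applied for it before round $r$, so $o\notin M_{P,r}$. If $o\in M_r$, some agent $k$ applies for it in round $r$ or later, since only a division can exhaust it. In every round $t<r$ she was active and applied elsewhere, so $k\notin E_{P,t}(o)$. As $p_{k,o}>0$, we get $o\in M_{P,r}$. This completes the induction.

Now let $o\in M_r$ and $j\in E_{P,t}(o)$ with $t<r$. If $j$ was active in round $t$, she applied for $o$ and was satisfied, because $o$ survived. In any case she made no application after round $t$. All her applications were therefore for items in $U(j,o)$, so $P_j(U(j,o))=1$.

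\paragraph{Part 2: APRE satisfies sd-WEF and $\eps$-SETE.}
Suppose that the rows of $j$ and $k$ are equal at the start of a round. Exchanging $j$ and $k$ is then an automorphism of the support graph that preserves levels and fixes every item. So rows $j$ and $k$ of each $F^b$ are equal, and the two agents still have equal rows after the adjustment. If both are inactive, or both apply for the same item, they also have equal rows after the division.

Thus either $P_j=P_k$, and there is nothing to prove, or there is a first round in which $j$ applies for an item $b$ and $k$ applies for an item $e\ne b$. Let $\eta$ and $\theta$ belong to this round. The two rows are equal after its adjustment.

No item of the common prefix remains at the start of this round, since otherwise both agents would apply for the best such item. The entries for these items can therefore change only through later adjustments. By Lemma~\ref{lem:adj}(iv), the final shares of $j$ and $k$ in such an item differ by at most $2\theta\le1/D\le\eps$. This proves $\eps$-SETE.

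Let $U=U(j,b)$. The only remaining item in $U$ is $b$, so $e\notin U$. If $b$ survives the round, then $j$ is satisfied and $P_j(U)=1>P_k(U)$. If $b$ is exhausted, then $j$ receives at least $4n\eta$ of it, $k$ receives none, and no later division involves $U$. Then $P_j(U)-P_k(U)\ge4n\eta-2\theta>0$. In both cases $P_k\sd_jP_j$ fails, which proves sd-WEF.

\paragraph{Part 3: APRE satisfies sd-WSP.}
Let $Q$ be the output when $j$ misreports. The algorithm uses the reports only through the applications. So if $j$ makes the same applications in both runs, then $Q=P$.

Otherwise, consider the first round in which her applications differ. Both runs start this round with the same matrix and the same $D$, and all other agents make the same applications in it. Let $\eta$ and $\theta$ belong to this round. Agent $j$ applies for $b$ in the truthful run and for $e\ne b$ in the other run. Let $U=U(j,b)$ in her true order. Her earlier applications were all for items in $U$, the only remaining item in $U$ is $b$, and $e\notin U$. We prove that
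\begin{equation}\label{eq:goal}
P_j(U)>Q_j(U),
\end{equation}
which rules out $Q_j\sd_jP_j$.

Let $S$ be the set of the other applicants for $b$ in this round, and define
\[
\Phi=y_j+s_b-\sum_{k\in S}d_k=\sum_{v\in S\cup\{j,b\}}y_v-|S|.
\]
A superscript $0$ marks a value at the start of the round. Unmarked levels, demands, supplies, and $\Phi$ are taken just after the adjustment in the truthful run, and $x_k$ denotes a share in the division that follows. Primes mark the corresponding values in the other run. By Lemma~\ref{lem:adj}(i),
\begin{equation}\label{eq:close}
|\Phi-\Phi^0|\le n\eta,\qquad|\Phi-\Phi'|\le2n\eta,\qquad|y_j-y_j'|\le2n\eta.
\end{equation}

In the truthful run, $j$ holds $H=y_j+x_j$ of $U$ at the end of the round. Later divisions do not reduce this amount, so Lemma~\ref{lem:adj}(iv) gives
\begin{equation}\label{eq:truth}
P_j(U)\ge H-\theta.
\end{equation}
For the other run we have two bounds:
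\begin{equation}\label{eq:lie}
Q_j(U)\le1-4n\eta+\theta,\qquad Q_j(U)\le\max\{y_j',\Phi'\}+2\theta.
\end{equation}
The first holds because $j$ receives at least $4n\eta$ of $e$ and later loses at most $\theta$ of it. For the second, consider the sum of her holdings in $U$ and the supply of $b$. At the end of the round this sum is
\[
y_j'+\max\Big\{0,\ s_b'-\sum_{k\in S}d_k'\Big\}=\max\{y_j',\Phi'\}.
\]
A later division cannot increase the sum, since anything she gains in $U$ comes from the supply of $b$. Later adjustments add at most $\theta$ to each of its two terms.

\medskip\noindent\textbf{Case 1: $\Phi^0\ge1$.}
In the truthful run, either all applicants for $b$ are satisfied and $H=1$, or $b$ is exhausted and $x_j\ge s_b-\sum_{k\in S}d_k$. Hence $H\ge\min\{1,\Phi\}\ge1-n\eta$. By \eqref{eq:truth} and the first bound in \eqref{eq:lie}, we get $P_j(U)-Q_j(U)\ge3n\eta-2\theta>0$.

\medskip\noindent\textbf{Case 2: $\Phi^0<1$.}
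We claim that
\begin{equation}\label{eq:gap}
H\ge\max\{y_j',\Phi'\}+\eta/3.
\end{equation}
First, $H\ge y_j+4n\eta\ge y_j'+2n\eta$ by Lemma~\ref{lem:adj}(iii) and \eqref{eq:close}. It remains to compare $H$ with $\Phi'$.

Since $\Phi^0$ is a multiple of $1/D$, we have $\Phi^0\le1-16n^2\eta$. In the truthful run, the total demand for $b$ thus exceeds its supply by
\[
d_j+\sum_{k\in S}d_k-s_b=1-\Phi\ge8n^2\eta.
\]
So $b$ is exhausted, and
\[
H=y_j+s_b-\sum_{k\in S}x_k=\Phi+\sum_{k\in S}(d_k-x_k).
\]

\noindent\textbf{Case 2(a): $S\ne\emptyset$.}
Lemma~\ref{lem:adj}(iii) and \eqref{eq:close} give $H\ge\Phi+4n\eta\ge\Phi'+2n\eta$.

\medskip\noindent\textbf{Case 2(b): $S=\emptyset$.}
Now $H=\Phi=y_j+y_b$. Also $0<y_b^0\le y_j^0+y_b^0<1$, so $b$ is fractional at the start of the round.

In any connected component of the support graph, the agents hold exactly what has been taken from the items. The levels in the component therefore sum to its number of items. Every level that is not fractional is $0$ or $1$, so $\sum_{v\in C(b)}y_v^0$ is a positive integer. Since $y_j^0+y_b^0<1$, the set $C(b)$ contains a vertex outside $\{j,b\}$. Consequently, at least one third of its vertices lie outside $\{j,b\}$.

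By \eqref{eq:flow}, adding $F^{b,v}$ raises $y_j+y_b$ by $1$ if $v\notin\{j,b\}$, and leaves it unchanged otherwise. So adding $F^b$ raises $y_j+y_b$ by at least $1/3$. Adding $F^e$ raises no level other than $y_e$, so it does not raise $y_j+y_b$. The adjusted matrices of the two runs differ by exactly $\eta(F^b-F^e)$. Hence $H=\Phi\ge\Phi'+\eta/3$.

\medskip
This proves \eqref{eq:gap}. Combining it with \eqref{eq:truth} and the second bound in \eqref{eq:lie}, we obtain
\[
P_j(U)-Q_j(U)\ge\frac\eta3-3\theta=\frac{2\eta}{15}>0.
\]
So \eqref{eq:goal} holds in both cases, and APRE satisfies sd-WSP. \qed

\end{document}
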